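\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathsf P}
\def\EE{\mathsf E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\mm{\mathfrak m}
\def\eps{\epsilon}
\def\bb{\bar\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal rates for Markov chain approximations]{Optimal rates of Markov chain approximation for transition densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

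\begin{abstract}
We determine how fast the normalised mass function of a continuous-time random walk on $h\Z^d$ can converge to the density of a L\'evy process. If the diffusion matrix is non-degenerate, the error can be made $O(h^2)$ for every L\'evy measure. Under Orey's condition with exponent $\eps$, the best order that can be guaranteed is $(4-\eps)/(3-\eps)$ for $d=1$ and $4/(4-\eps)$ for $d\ge2$. Under the Hartman--Wintner condition it is $1$. These orders are attained by explicit schemes, and the lower bounds hold for all random walks on the lattice. For $d\neq2$ we also find the optimal order when the Blumenthal--Getoor index is bounded from above.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}
Replacing a L\'evy process by a Markov chain on a lattice reduces the computation of its law to linear algebra, and the result is again a probability distribution. The price is that all jump rates must be nonnegative, which limits the accuracy. This paper identifies the limit for transition densities.

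\subsection{Short statement of problem and results}
Let $X$ be a L\'evy process in $\R^d$ with diffusion matrix $\Sigma$, L\'evy measure $\lambda$ and continuous densities $p_t$. Let $X^h$ be a spatially homogeneous continuous-time Markov chain on $h\Z^d$, started at $0$, and put
\begin{equation}\label{eq:Delta}
\Delta_t(h):=\sup_{y\in h\Z^d}\left|p_t(y)-h^{-d}\,\PP(X^h_t=y)\right|.
\end{equation}
Mijatovi\'c, Vidmar and Jacka \cite{MVJ} studied the chain obtained by moving each jump to the nearest lattice point. Suppose that $d=1$, that $\lambda\ne0$, and that $\Sigma>0$ or Orey's condition holds. Their Theorem~2.4 then gives
\[
\Delta_t(h)=O\big(h\vee h\kappa(h/2)\big),\qquad \kappa(r):=\int_{r<|x|\le1}|x|\,\lambda(dx),
\]
and this is sharp for their chain. The rate is at best linear. It is $h^{2-\alpha}$ for $\alpha$-stable processes with $\alpha>1$, and it can be arbitrarily slow, even if $\Sigma>0$. Their Theorem~2.7 gives a similar rate for $d>1$, under a technical hypothesis on the approximating chains.

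We ask what the best chain can do. The table shows the rates obtained here, under conditions stated in Subsection~\ref{sub:setting}.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}\hline
Hypothesis & $d=1$ & $d\ge2$\\\hline
$\Sigma$ non-degenerate, $\lambda$ arbitrary & $O(h^2)$ & $O(h^2)$\\\hline
Orey's condition with exponent $\eps$ & $O(h^{(4-\eps)/(3-\eps)})$ & $O(h^{4/(4-\eps)})$\\\hline
Hartman--Wintner condition & $O(h)$ & $O(h)$\\\hline
\end{tabular}
\end{center}
None of these exponents can be increased on the class in question, however the spatially homogeneous chain is chosen. In particular, Orey's condition does not suffice for second order convergence. The last row includes every process covered by the two theorems of \cite{MVJ}.

The main results, Theorems~\ref{thm:uni} and~\ref{thm:multi}, refine the middle row by using a second parameter $\beta$, which bounds the Blumenthal--Getoor index. They give $O(h^2)$ for non-degenerate stable processes and for CGMY processes with positive index, with any drift and any asymmetry. For $d\ne2$ they give the optimal exponent for every pair $(\eps,\beta)$.

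The two parameters have opposite roles. Rounding the jumps and differencing the drift create variance which $X$ does not have, and $\beta$ controls how much. This variance can be taken back from the Gaussian part and the small jumps of $X$, and $\eps$ controls how much is available. For the lower bounds, note that the generator $L^h$ of any chain satisfies $L^hf(0)\ge0$ whenever $f\ge f(0)$ on the lattice. We construct such functions $f$ for which the generator of $X$ gives a negative value, and show that this discrepancy is visible in $\Delta_t(h)$ at each fixed time.

We also answer the question left open in \cite[Remark~2.6]{MVJ}. The multivariate Orey condition does not imply the technical hypothesis of that paper, and under it the scheme of \cite{MVJ} may diverge.

\subsection{Literature overview}
The closest work is \cite{MVJ}, from which we take the setting and the Fourier argument that passes from characteristic exponents to upper bounds for densities. Chains that match the first two instantaneous moments of a process with jumps are constructed in \cite{MP}. Second order convergence of such chains for diffusions is analysed in \cite{ZL}, and weak convergence for general pure jump processes in \cite{MSS}. The replacement of small jumps by a Brownian motion is due to Asmussen and Rosi\'nski \cite{AR}. The matching of higher moments of the small jumps by a finite L\'evy measure, introduced by Tankov, is developed in \cite{KOT}, where the jumps are not confined to a lattice. We use both ideas.

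In numerical analysis, the generators of our chains are called monotone schemes. Monotone schemes for singular L\'evy measures are given in \cite{BJK}. For symmetric operators of order $\alpha$, the diffusion corrected scheme analysed in \cite{CJ} has order $(4-\alpha)/2$ on smooth solutions. For the fractional Laplacian, powers of the discrete Laplacian have order $2$; see \cite{dTEJ}, which also treats quadrature by interpolation. Our random rounding of jumps is multilinear interpolation, and our stencil for a diagonally dominant covariance is the one in \cite{KD}. That positivity restricts the accuracy of difference schemes has been known since \cite{MW,God}. We are not aware of earlier lower bounds for densities that apply to all lattice walks and depend on the small jumps. For the role of the Hartman--Wintner condition in the existence of smooth densities, see \cite{KS}.

\medskip
\noindent Section~\ref{sec:def} states the results. Section~\ref{sec:exp} constructs the chains and estimates their characteristic exponents. Section~\ref{sec:rates} deduces the rates and proves that they are optimal. Section~\ref{sec:div} treats the scheme of \cite{MVJ}.

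\section{Definitions, notation and statement of results}\label{sec:def}

\subsection{Setting}\label{sub:setting}
We write $\EE e^{i\ip p{X_t}}=e^{t\Psi(p)}$, where
\[
\Psi(p)=i\ip\mu p-\tfrac12\ip p{\Sigma p}+\int\left(e^{i\ip px}-1-i\ip px\mathbf 1_{\{|x|\le1\}}\right)\lambda(dx).
\]
The generator of $X$ is denoted by $L$, and $q:=-\Re\Psi$. The matrix $\Sigma$ need not be diagonal. For $r\in(0,1]$ let
\[
A(r):=\Sigma+\int_{|x|\le r}xx^\top\lambda(dx),\qquad a(r):=\tr A(r),\qquad b(r):=\mu-\int_{r<|x|\le1}x\,\lambda(dx).
\]
We use three conditions, in which $\eps,\beta\in(0,2]$.
\begin{itemize}[leftmargin=3.5em]
\item[(HW)] $q(p)/\log|p|\to\infty$ as $|p|\to\infty$.
\item[(O$_\eps$)] For some $c_*\in(0,1]$ and all $r\in(0,1]$, $A(r)\ge c_*r^{2-\eps}I$.
\item[(B$_\beta$)] $\int_{|x|\le1}|x|^\beta\lambda(dx)<\infty$, and $\Sigma=0$ if $\beta<2$.
\end{itemize}
The first is the Hartman--Wintner condition. The second is Orey's condition, with the Gaussian part included. Thus (O$_2$) says that $\Sigma$ is non-degenerate, and for $d=1$ the assumption of \cite[Theorem~2.4]{MVJ} is that (O$_\eps$) holds for some $\eps$. Condition (B$_2$) is always satisfied.

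Since $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$, condition (O$_\eps$) gives $q(p)\ge c|p|^\eps$ for $|p|\ge1$, and hence (HW). Condition (B$_\beta$) gives, with $\bb:=(\beta-1)\vee0$,
\begin{equation}\label{eq:B}
a(r)\le Cr^{2-\beta},\qquad\lambda(|x|>r)\le Cr^{-\beta},\qquad|b(r)|\le Cr^{-\bb}.
\end{equation}
Here and below, $c$ and $C$ are positive constants that do not depend on $h$ or $p$. Let $\cC(d,\eps,\beta)$ be the class of L\'evy processes in $\R^d$ satisfying (O$_\eps$) and (B$_\beta$). We always assume that $0<\eps<\beta\le2$ or $\eps=\beta=2$, since the class is otherwise empty.

An \emph{$h$-walk} is a compound Poisson process $X^h$ whose L\'evy measure is carried by $h\Z^d$. Its characteristic exponent is denoted by $\Psi^h$. By homogeneity, \eqref{eq:Delta} is the uniform error of its transition kernel. Let $\Delta^*_t(h)$ be the infimum of $\Delta_t(h)$ over all $h$-walks.

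\begin{definition}
An exponent $\gamma$ \emph{cannot be exceeded} on a class of processes if, for each $\gamma'>\gamma$, the class contains a process with $\limsup_{h\downarrow0}h^{-\gamma'}\Delta^*_t(h)=\infty$ for every $t>0$.
\end{definition}

\subsection{Summary of results}
In the upper bounds below, the walks do not depend on $t$ and the conclusions hold for every $t>0$. The first theorem does not need Orey's condition.

\begin{theorem}[Convergence without Orey's condition]\label{thm:HW}
Let $d\ge1$. If $X_t$ has a bounded density for every $t>0$, there are $h$-walks with $\Delta_t(h)\to0$. Under \textup{(HW)} they satisfy $\Delta_t(h)=O(h)$. The exponent $1$ cannot be exceeded on the class of processes in $\R^d$ satisfying \textup{(HW)}.
\end{theorem}

\subsubsection{Univariate case}
Let $\gamma_1(2,2):=2$, and for $\eps<\beta$ let
\begin{equation}\label{eq:g1}
\gamma_1(\eps,\beta):=2\wedge\frac{(2-\eps)(2+\beta-\eps)}{(\beta-\eps)(1+\beta-\eps)}.
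\end{equation}
In particular $\gamma_1(\eps,2)=(4-\eps)/(3-\eps)$.

\begin{theorem}[Optimal rate, univariate case]\label{thm:uni}
Let $\gamma=\gamma_1(\eps,\beta)$.
\begin{enumerate}[(i)]
\item For every $X\in\cC(1,\eps,\beta)$ and $\gamma'<\gamma$ there are $h$-walks with $\Delta_t(h)=O(h^{\gamma'})$. One may take $\gamma'=\gamma$ if $\beta=2$, or if the fraction in \eqref{eq:g1} exceeds $2$.
\item The exponent $\gamma$ cannot be exceeded on $\cC(1,\eps,\beta)$.
\end{enumerate}
\end{theorem}

\subsubsection{Multivariate case}
For $d\ge2$ let
\begin{equation}\label{eq:gd}
\gamma_d(\eps,\beta):=2\wedge\frac{2(4-\beta)}{2(2-\eps)+\bb\,(2-\beta+\eps)}.
\end{equation}
In particular $\gamma_d(\eps,2)=4/(4-\eps)$.

\begin{theorem}[Optimal rate, multivariate case]\label{thm:multi}
Let $d\ge2$ and $\gamma=\gamma_d(\eps,\beta)$.
\begin{enumerate}[(i)]
\item For every $X\in\cC(d,\eps,\beta)$ there are $h$-walks with $\Delta_t(h)=O(h^\gamma)$.
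\item If $d\ge3$, or $\beta=2$, or $\gamma=2$, then $\gamma$ cannot be exceeded on $\cC(d,\eps,\beta)$.
\end{enumerate}
\end{theorem}

All these exponents are greater than $1$. For $\eps<2$, both fractions exceed $2$ when $\beta$ is close to $\eps$. This gives the following.

\begin{corollary}
Let $d\ge1$. Suppose that $\Sigma$ is non-degenerate, or that for some $\alpha\in(0,2)$ the process satisfies \textup{(O$_\alpha$)} and also \textup{(B$_\beta$)} for every $\beta>\alpha$. Then there are $h$-walks with $\Delta_t(h)=O(h^2)$.
\end{corollary}

\begin{remark}
Two refinements, both concerning $\beta<2$, remain open. In the cases not covered by the last sentence of Theorem~\ref{thm:uni}(i), we do not know whether the optimal exponent is attained. When $d=2$ and $\gamma_2(\eps,\beta)<2$, our proofs show only that the optimal exponent lies between $\gamma_2(\eps,\beta)$ and $\gamma_1(\eps,\beta)$.
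\end{remark}

\begin{proposition}\label{prop:div}
For every $\eps\in(0,2)$ there is a symmetric L\'evy process in $\R^2$, with $\Sigma=0$ and satisfying \textup{(O$_\eps$)}, for which the multivariate scheme of \cite{MVJ} has $\limsup_{h\downarrow0}\Delta_t(h)=\infty$ for all $t>0$.
\end{proposition}

\section{Transition kernels and approximation of characteristic exponents}\label{sec:exp}

\subsection{Integral representations}
Let $B_h:=[-\pi/h,\pi/h]^d$. If $e^{-tq}$ is integrable, Fourier inversion gives, for $y\in h\Z^d$,
\[
p_t(y)=\int_{\R^d}e^{t\Psi(p)-i\ip py}\frac{dp}{(2\pi)^d},\qquad
\frac{\PP(X^h_t=y)}{h^d}=\int_{B_h}e^{t\Psi^h(p)-i\ip py}\frac{dp}{(2\pi)^d}.
\]
Consequently
\begin{equation}\label{eq:inv}
\Delta_t(h)\le\int_{\R^d\setminus B_h}e^{-tq(p)}dp+\int_{B_h}\big|e^{t\Psi^h(p)}-e^{t\Psi(p)}\big|dp.
\end{equation}

\subsection{Passage to the lattice}
We first isolate a class of processes that can be moved to the lattice with an error of second order. Throughout, $h\le1$.

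\begin{definition}
Let $b\in\R^d$, let $\tau\in(0,1]$ and let $\Pi$ be a finite measure on $\R^d$. The exponent
\begin{equation}\label{eq:Phi}
\Phi(p)=i\ip bp-\frac\tau2|p|^2+\int\big(e^{i\ip py}-1\big)\Pi(dy)
\end{equation}
is \emph{$h$-admissible} if $h|b|+h^2\Pi(\R^d)\le\tau/4$. We write $M(\Phi):=1+\int(|y|^2\wedge1)\Pi(dy)$.
\end{definition}

\begin{proposition}\label{prop:lattice}
If $\Phi$ is $h$-admissible, there is an $h$-walk such that, for $p\in B_h$,
\[
|\Psi^h(p)-\Phi(p)|\le C_d\,M(\Phi)\,h^2(1+|p|)^4,\qquad-\Re\Psi^h(p)\ge-\tfrac1{10}\Re\Phi(p).
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $d$. Put $M=M(\Phi)$, and write $\simeq$ for equality up to $O(Mh^2(1+|p|)^4)$. The walk has three groups of jumps.

\emph{Rounded jumps.} For $y\in\R^d$, let $\xi_y$ have independent centred coordinates, and be such that $y+\xi_y$ is a vertex of a lattice cell containing $y$. The coordinates of $\xi_y$ are bounded by $h$ and have variance at most $h^2/4$. The first group has L\'evy measure $\Pi^h:=\int\PP(y+\xi_y\in\cdot)\,\Pi(dy)$, any atom at $0$ being discarded. For all $y$,
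\begin{equation}\label{eq:round}
\big|\EE e^{i\ip p{y+\xi_y}}-e^{i\ip py}\big|\le h^2|p|^2/8.
\end{equation}
We use this for $|y|>1$. For $|y|\le1$ we use instead that the same difference equals
\[
-\tfrac12\EE\ip p{\xi_y}^2-\tfrac i6\EE\big[3\ip py\ip p{\xi_y}^2+\ip p{\xi_y}^3\big]+O\big((h^2|y|^2+h^4)|p|^4\big).
\]
Integrating against $\Pi$, and expanding the sine below, we obtain
\begin{equation}\label{eq:ST}
\int\big(e^{i\ip py}-1\big)(\Pi^h-\Pi)(dy)+i\sum_jb_j\Big(\frac{\sin hp_j}h-p_j\Big)\simeq-\tfrac12\ip p{Sp}-\tfrac i6T(p).
\end{equation}
Here $S$ is diagonal with entries in $[0,\tau/16]$, and $T$ is a real cubic form. By the Cauchy--Schwarz inequality, the coefficients of $T$ are bounded by
\[
Ch^2\int_{|y|\le1}(|y|+h)\,\Pi(dy)+Ch^2|b|\le Ch\sqrt{M\tau}.
\]

\emph{Jumps that cancel $T$.} By polarisation, there is a finite symmetric set $V\subset\Z^d\setminus\{0\}$ such that the forms $\ip pv^3$, $v\in V$, span all cubic forms. Hence $-T(p)=\sum_v\alpha_v\ip pv^3$ with $0\le\alpha_v\le Ch\sqrt{M\tau}$. Let $H:=h\lceil K\sqrt{M/\tau}\rceil$, with $K\ge1$ to be fixed. For each $v$, give the jump $2Hv$ the rate $\alpha_v/(6H^3)$ and the jump $-Hv$ twice that rate. The exponent of this group is
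\[
-\sum_v\frac{\alpha_v}{2H}\ip pv^2+\tfrac i6T(p)+O(KMh^2|p|^4).
\]

\emph{Local jumps.} Let $G:=\tau I-S-H^{-1}\sum_v\alpha_vvv^\top$. Since $\alpha_v/H\le C\tau/K$, we can fix $K=K(d)$ so that
\[
g_j:=G_{jj}-\sum_{l\ne j}|G_{jl}|\ge\tau/2\qquad(1\le j\le d).
\]
For $j<l$, give each of the jumps $\pm h(e_j+\sgn(G_{jl})e_l)$ the rate $|G_{jl}|/(2h^2)$. Give $\pm he_j$ the rate $g_j/(2h^2)\pm b_j/(2h)$, which is nonnegative by admissibility. The exponent of this group is $\simeq-\frac12\ip p{Gp}+i\sum_jb_j\sin(hp_j)/h$.

Adding the three groups and using \eqref{eq:ST} gives $\Psi^h\simeq\Phi$. For the second claim, keep only $\Pi^h$ and the jumps $\pm he_j$. By \eqref{eq:round}, on $B_h$,
\[
-\Re\Psi^h(p)\ge\frac{\tau|p|^2}{\pi^2}+\int(1-\cos\ip py)\,\Pi(dy)-\frac{\tau|p|^2}{32}\ge-\tfrac1{10}\Re\Phi(p).\qedhere
\]
\end{proof}

It remains to approximate $\Psi$ by admissible exponents, in the following sense.

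\begin{definition}\label{def:approx}
The process $X$ is \emph{approximable with error $E(h)$} if there are constants $C,c,n,\eta>0$ and, for all small $h$, $h$-admissible exponents $\Phi_h$ such that $M(\Phi_h)\le C$ and, for $p\in B_h$,
\begin{align}
|\Phi_h(p)-\Psi(p)|&\le C\,E(h)(1+|p|)^n,\label{eq:cons}\\
-\Re\Phi_h(p)&\ge c\,\big(q(p)\wedge|p|^\eta\big).\label{eq:coer}
\end{align}
\end{definition}

We shall use the function
\[
k(u):=\frac{e^{iu}-1-iu}{u^2}=-\int_0^1(1-v)e^{iuv}\,dv,
\]
which is bounded by $1/2$ together with all its derivatives. The next lemma lets us replace a compensated jump by two jumps that need no compensating drift.

\begin{lemma}\label{lem:split}
For $r\in\R$ and $\ell>0$, let $y_-<0<y_+$ be the roots of $y^2=ry+\ell^2$. Let $\omega_r$ be the probability measure with mass $|y_\pm|/(y_+-y_-)$ at $y_\pm$. Then $|y_\pm|\le|r|+\ell$, the measure $\omega_r$ has mean $r$ and variance $\ell^2$, and
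\[
\int y^{-1}\omega_r(dy)=0,\qquad\int y^{-2}\omega_r(dy)=\ell^{-2}.
\]
If $|r|\ge\ell$, then $r^2\int(1-\cos zy)\,y^{-2}\omega_r(dy)\ge(1-\cos zr)/12$ for all real $z$.
\end{lemma}

\begin{proof}
The first claims follow from $y_++y_-=r$ and $y_+y_-=-\ell^2$. If $|r|\ge\ell$, then $|y_\pm|\le2|r|$ and $y_+-y_-\le3|r|$. So both atoms of $r^2y^{-2}\omega_r(dy)$ have mass at least $1/6$, and we conclude by
\begin{equation}\label{eq:cos}
1-\cos(u+v)\le2(1-\cos u)+2(1-\cos v).\qedhere
\end{equation}
\end{proof}

\subsection{Univariate case}
Let $d=1$. Put $\nu:=\Sigma\delta_0+x^2\lambda(dx)|_{[-1,1]}$, so that $\nu([-r,r])=a(r)$, and put $k_p(x):=p^2k(px)$. Then
\begin{equation}\label{eq:nu}
\Psi(p)=i\mu p+\int k_p\,d\nu+\int_{|x|>1}(e^{ipx}-1)\,\lambda(dx).
\end{equation}
Let $\nu'$ be a finite measure on $[-1,1]$ with $\nu'(\{0\})\in(0,1]$ and $\int_{x\ne0}x^{-2}d\nu'<\infty$. Replacing $\nu$ by $\nu'$ in \eqref{eq:nu} gives an exponent of the form \eqref{eq:Phi}. Its Gaussian coefficient is $\nu'(\{0\})$, and
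\[
b=\mu-\int_{x\ne0}x^{-1}d\nu',\qquad\Pi=x^{-2}\nu'|_{x\ne0}+\lambda|_{|x|>1}.
\]

\begin{proposition}\label{prop:uni}
Let $X\in\cC(1,\eps,\beta)$ with $\beta>1$ and $\eps<2$.
\begin{enumerate}[(i)]
\item $X$ is approximable with error $h^{(4-\eps)/(1+\beta-\eps)}$.
\item If $\beta<2$, then $X$ is approximable with error $h^2+h^{\gamma'}$ for every $\gamma'$ smaller than the fraction in \eqref{eq:g1}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a small constant $c_0\in(0,1]$, define $s$, $\tau$ and $\ell$ by
\[
h=c_0s^{1+\beta-\eps},\qquad\tau=c_*s^{2-\eps}/4,\qquad\ell^2=hs.
\]
For small $h$ we have $h\le\ell\le s\le1/3$, and $u:=2\tau/a(s)\le1/2$ by (O$_\eps$). Put
\[
\nu_1:=\int_{[-s,s]}\big((1-2u)\omega_x+u\,\omega_{2x}\big)\nu(dx),\qquad D:=\nu_1+2\tau\delta_0-\nu|_{[-s,s]}.
\]
The probability measure $(1-2u)\omega_x+u\omega_{2x}+u\delta_0$ is carried by $[-3s,3s]$. It has mean $x$ and variance at most $\ell^2+2us^2$. Also $a(s)\ell^2\le Cc_0s^{4-\eps}$. So, if $c_0$ is small, Taylor's formula gives
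\begin{equation}\label{eq:D}
\Big|\int g\,dD\Big|\le3\tau s^2\sup_{|x|\le3s}|g''(x)|\qquad(g\in C^2).
\end{equation}
Take $\nu':=\nu+D$. By \eqref{eq:D}, the error in the exponent is at most $Cs^{4-\eps}p^4$. We have $\nu'(\{0\})=2\tau$, and $\nu'$ has the same mass as $\nu$. By Lemma~\ref{lem:split}, $b=b(s)$, and by \eqref{eq:B}
\begin{equation}\label{eq:adm1}
h\Big(|\mu|+\int_{s<|x|\le1}|x|\,d\lambda\Big)+h^2\Big(\lambda(|x|>s)+\frac{a(s)}{\ell^2}\Big)\le Chs^{1-\beta}\le\frac\tau8
\end{equation}
if $c_0$ is small. Hence the exponent is admissible.

We check \eqref{eq:coer} for every measure $\nu'$ with
\begin{equation}\label{eq:keep}
\nu'\ge\nu_1+\tau\delta_0+\tfrac12\nu|_{|x|>s}.
\end{equation}
Let $|p|\le1/s$. Then $2p^2/\pi^2\le-\Re k_p\le p^2/2$ on $[-3s,3s]$, and $\nu_1+\tau\delta_0$ has mass at least $a(s)/2$. So $-\Re\Phi(p)\ge cq(p)$. For $|p|>1/s$ we have $-\Re\Phi(p)\ge\tau p^2/2\ge c|p|^\eps$.

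(ii) We cancel most of $D$ by altering a small amount of mass at a sequence of larger scales. Let $\theta:=(2-\beta)/(2-\eps)\in(0,1)$. Fix $J\in\mathbb N$, then $\eta\in(0,\theta^J)$, and then an integer $n\ge6/\eta$. For large constants $K$ and $K_1$, put
\[
R:=s^\eta,\qquad r_0:=Ks,\qquad r_j:=K_1r_{j-1}^\theta,\qquad I_j:=\{2r_{j-1}<|x|\le r_j/2\},
\]
where $1\le j\le J$. For small $h$ we have $r_0<\dots<r_J<R<1$. By (O$_\eps$) and \eqref{eq:B}, $K_1$ can be chosen so that, for small $h$,
\[
\nu(I_j)\ge c_*(r_j/2)^{2-\eps}-C(2r_{j-1})^{2-\beta}\ge r_{j-1}^{2-\beta}\ge2K\tau.
\]
Let $\sigma_j\le\frac12\nu|_{I_j}$ be the multiple of $\nu|_{I_j}$ with mass $K\tau$. Let $U$ be the uniform probability measure on $[-R,R]$, and set
\[
\delta:=K\tau\prod_{j=0}^J(r_j/R)^2,\qquad\Lambda:=\tau\delta_0+\sum_{j=1}^J\sigma_j+\delta\,U-D.
\]

\emph{Claim.} If $K$ is large enough in terms of $n$, then $\int g\,d\Lambda\ge0$ for every real polynomial $g$ of degree at most $n$ that is nonnegative on $[-R,R]$.

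Write $g(x)=g_0\prod_i(x-z_i)$ with $g_0\ne0$, and let $\mm(r):=|g_0|\prod_i(r\vee|z_i|)$. By Jensen's formula, $\mm(r)\le\max_{|z|=r}|g(z)|\le2^n\mm(r)$. Equivalence of norms, scaling and \eqref{eq:D} therefore give
\begin{equation}\label{eq:mahler}
\Big|\int g\,dD\Big|\le C_n\tau\,\mm(s),\qquad\mm(R)\le C_n\int g\,dU.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose that $g$ has no root with $|z|\le r_0$. For $K\ge6$ and $|x|\le3s$, each $|x-z_i|$ lies between $|z_i|/2$ and $3|z_i|/2$. Hence $|g''(x)|\le C_ng(0)/(Ks)^2$. By \eqref{eq:D}, $|\int g\,dD|\le\tau g(0)$ for large $K$.
\item Suppose that, for some $j$, $g$ has no root with $r_{j-1}<|z|\le r_j$. For $x\in I_j$, every root then satisfies $|x-z_i|\ge(s\vee|z_i|)/2$. So $\int g\,d\sigma_j\ge2^{-n}K\tau\,\mm(s)\ge|\int g\,dD|$ for large $K$.
\item Otherwise, the disc and each of the $J$ annuli contain a root. Each then contains two, counted with multiplicity, because non-real roots come in conjugate pairs and roots in $(-R,R)$ have even multiplicity. Hence $\mm(s)\le\mm(R)\prod_{j=0}^J(r_j/R)^2$. By \eqref{eq:mahler}, $|\int g\,dD|\le\delta\int g\,dU$ for large $K$.
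\end{itemize}
This proves the claim.

We now use a classical theorem of M.~Riesz (see \cite{Sch}). A linear functional on the polynomials of degree at most $n$, which is nonnegative on those that are nonnegative on a compact interval, is integration against a finite positive measure on that interval. So there is a positive measure $\nu_2$ on $[-R,R]$ with the same moments of orders $0,\dots,n$ as $\Lambda$. Its mass is $\tau+JK\tau+\delta\le C\tau$. Put
\[
\nu':=\nu_1+\tau\delta_0+\nu|_{|x|>s}-\sum_j\sigma_j+\nu_2=\nu+\delta\,U+(\nu_2-\Lambda).
\]
On $[-R,R]$, the function $k_p$ differs from its Taylor polynomial of degree $n$ by at most $R^{n+1}|p|^{n+3}$. Moreover $R^n\le s^6\le Ch^2$, and $\nu_2-\Lambda$ has bounded total variation. Hence
\[
\Big|\int k_p\,d(\nu'-\nu)\Big|\le C(\delta+h^2)(1+|p|)^{n+3}.
\]

To obtain admissibility, fix a large constant $K_2$. Move the mass of $\nu_2$ at each $x$ with $0<|x|<K_2h$ to the points $0$ and $K_2h\sgn x$, preserving its mean. This changes the exponent by at most $Ch^2p^4$. Afterwards $\nu_2$ contributes at most $C\tau/K_2\le\tau/8$ to $h|b|+h^2\Pi(\R)$, and the remaining terms contribute at most $\tau/8$, by \eqref{eq:adm1}. Since $\tau\le\nu'(\{0\})\le C\tau$, the exponent is admissible for small $h$. The mass of $\nu'$ is bounded, and \eqref{eq:keep} holds.

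Finally, $\delta$ is a constant multiple of $s^{\,2-\eps+2(1+\theta+\dots+\theta^J)-2(J+1)\eta}$. If $J$ is large and $\eta$ is then small, this exponent is arbitrarily close to
\begin{equation}\label{eq:theta}
2-\eps+\frac2{1-\theta}=\frac{(2-\eps)(2+\beta-\eps)}{\beta-\eps}.
\end{equation}
Since $h=c_0s^{1+\beta-\eps}$, this proves (ii).
\end{proof}

\subsection{Multivariate case}
The next construction works in every dimension.

\begin{proposition}\label{prop:multi}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item Every L\'evy process in $\R^d$ is approximable with error $h$.
\item Every $X\in\cC(d,\eps,\beta)$ is approximable with error $h^{\gamma'}$, where $\gamma'$ is the fraction in \eqref{eq:gd}.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction has parameters $0<\ell\le\rho\le s\le1$, $N\ge1/h$ and $\tau\in(0,1]$. For $x\ne0$, let $\Pi_x$ be the image of $|x|^2y^{-2}\omega_{|x|}(dy)$ under $y\mapsto yx/|x|$. By Lemma~\ref{lem:split}, $\Pi_x$ has mass $|x|^2/\ell^2$, first moment $0$ and second moment $|x|^2$. With $z=\ip px/|x|$,
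\begin{equation}\label{eq:Pix}
\begin{split}
&\Big|\int\big(e^{i\ip py}-1\big)\Pi_x(dy)-\big(e^{i\ip px}-1-i\ip px\big)\Big|\\
&\qquad=|x|^2z^2\Big|\int k(zy)\,\omega_{|x|}(dy)-k(z|x|)\Big|\le|x|^2\ell^2|p|^4.
\end{split}
\end{equation}
We turn half of the covariance of the jumps below $\rho$ into a Gaussian part, using
\begin{equation}\label{eq:half}
\Big|(e^{iu}-1-iu)-\frac{e^{2iu}-1-2iu}8+\frac{u^2}4\Big|=u^2\Big|k(u)-\frac{k(2u)+k(0)}2\Big|\le u^4.
\end{equation}
The resulting covariance is $G:=\Sigma+\frac12\int_{|x|\le\rho}xx^\top\lambda(dx)\ge A(\rho)/2$. In (i) we put $G':=G$. In (ii) we shall have $\tau I\le A(\rho)/4$, and we put $G':=G-\tau I$. In both cases $A(\rho)/4\le G'\le A(\rho)$. Define $\Phi$ by \eqref{eq:Phi}, with $b:=b(s)$ and
\[
\Pi:=\lambda|_{|x|>s}+\int_{\rho<|x|\le s}\Pi_x\,\lambda(dx)+\frac18\int_{|x|\le\rho}\Pi_{2x}\,\lambda(dx)+N\cdot\mathcal N(0,G'/N),
\]
where $\mathcal N$ denotes the normal law. Then $M(\Phi)$ is bounded independently of the parameters, and
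\begin{equation}\label{eq:mass}
\Pi(\R^d)\le\lambda(|x|>s)+a(s)/\ell^2+N.
\end{equation}

The last term of $\Pi$ has exponent $N(e^{-v/N}-1)$, where $v=\ip p{G'p}/2$. This differs from $-v$ by at most $v^2/N$. Together with \eqref{eq:Pix} and \eqref{eq:half}, this gives
\begin{equation}\label{eq:err}
|\Phi(p)-\Psi(p)|\le\big(a(s)\ell^2+a(\rho)\rho^2+a(\rho)^2/N\big)|p|^4
\end{equation}
in case (ii). In case (i) the same holds with $\tau|p|^2/2$ added to the right side. Since $\ell\le\rho$, Lemma~\ref{lem:split} also gives
\[
-\Re\Phi(p)\ge\frac1{12}\int_{|x|>\rho}(1-\cos\ip px)\,\lambda(dx)+\frac12\Big(\frac{\ip p{A(\rho)p}}8\wedge N\Big)\ge c\,(q(p)\wedge N).
\]
As $N\ge1/h\ge c|p|$ on $B_h$, this proves \eqref{eq:coer}. It remains to choose the parameters.

(i) Take $s=1$, $\ell=\rho=\sqrt h$, $N=1/h$ and $\tau=Kh$. By \eqref{eq:mass}, $\Phi$ is admissible if $K$ is large and $h$ is small. The error is at most $Ch(1+|p|)^4$.

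(ii) For a small constant $c_0\in(0,1]$, let $\rho$ and $s$ be determined by
\begin{equation}\label{eq:par}
s^2=\rho^{2-\beta+\eps},\qquad h=c_0\,\rho^{2-\eps}s^{\bb}.
\end{equation}
Put $\tau:=c_*\rho^{2-\eps}/4$, $N:=1/(hs^{\bb})$ and $\ell^2:=s^{2-\beta}/N$. For small $h$ we have $\rho\le s\le1$, and $\tau I\le A(\rho)/4$ by (O$_\eps$). Since $2-\eps+\bb\ge1$, we have $h\le s$. Since $2-\beta+2\bb\ge\beta$,
\[
\ell^2=c_0\,\rho^{2-\eps}s^{2-\beta+2\bb}\le\rho^{2-\eps}s^\beta=\rho^2(\rho/s)^{2-\beta}\le\rho^2.
\]
By \eqref{eq:B} and \eqref{eq:mass},
\[
h|b|+h^2\Pi(\R^d)\le C\big(hs^{-\bb}+h^2s^{-\beta}+h^2N\big)\le Chs^{-\bb}=Cc_0\rho^{2-\eps}.
\]
So $\Phi$ is admissible if $c_0$ is small. The coefficient in \eqref{eq:err} is at most $C(s^{2-\beta}\ell^2+\rho^{4-\beta})\le C\rho^{4-\beta}$. By \eqref{eq:par}, $\rho^{4-\beta}$ is a constant multiple of $h^{\gamma'}$.
\end{proof}

\section{Rates of convergence for transition kernels}\label{sec:rates}

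\subsection{Upper bounds}
The following transfer argument is that of \cite[Proposition~4.2]{MVJ}.

\begin{proposition}\label{prop:transfer}
Let $X$ be approximable with error $E(h)\to0$, and let $X^h$ be the walks obtained from Proposition~\ref{prop:lattice}. If $X_t$ has a bounded density for every $t>0$, then $\Delta_t(h)\to0$. Under \textup{(HW)}, $\Delta_t(h)=O(h^2+E(h))$.
\end{proposition}

\begin{proof}
On $B_h$ we have $|\Psi^h-\Psi|\le C(h^2+E(h))(1+|p|)^{n\vee4}$, and both $|e^{t\Psi^h}|$ and $|e^{t\Psi}|$ are bounded by
\[
F(p):=e^{-ctq(p)}+e^{-ct|p|^\eta}.
\]
A bounded density is square integrable. So, under the first hypothesis, Plancherel's theorem shows that $e^{-tq}$ is integrable for every $t>0$. Dominated convergence in \eqref{eq:inv} gives the first claim.

Under (HW), the function $F$ decays faster than every power of $|p|$, and the first term of \eqref{eq:inv} is $O(h^2)$. In the second term we use $|e^{t\Psi^h}-e^{t\Psi}|\le tF\,|\Psi^h-\Psi|$.
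\end{proof}

Propositions~\ref{prop:multi} and~\ref{prop:transfer} give the upper bounds in Theorems~\ref{thm:HW} and~\ref{thm:multi}, and the case $\eps=2$ of Theorem~\ref{thm:uni}(i). Now let $d=1$ and $\eps<2$. If $\beta=2$, use Proposition~\ref{prop:uni}(i). If $1<\beta<2$, use Proposition~\ref{prop:uni}(ii). If $\beta\le1$, then $X\in\cC(1,\eps,1+\eps/2)$, and Proposition~\ref{prop:uni}(i) gives $O(h^2)$. This proves Theorem~\ref{thm:uni}(i).

\subsection{A lower bound valid for every walk}
The next proposition reverses the transfer. Its proof takes a logarithm in the convolution algebra $L^1(\R^d)$, as in the Wiener--L\'evy theorem.

\begin{proposition}\label{prop:test}
Let $X$ have bounded jumps and satisfy \textup{(HW)}, and let $t>0$. There is a constant $C$ with the following property. Let $h\le1$, and let $f$ be real, continuous and integrable, with Fourier transform supported in $[-1,1]^d$. If $f(0)=0$ and $f\ge0$ on $h\Z^d$, then
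\[
-Lf(0)\le C\,\|f\|_1\big(\Delta^*_t(h)+h^3\big).
\]
\end{proposition}

\begin{proof}
Write $\hat g(p)=\int e^{i\ip px}g(x)\,dx$. The exponent $\Psi$ is smooth, with derivatives of polynomial growth. So $e^{t\Psi}$ and $p_t$ are Schwartz functions. Choose a Schwartz function $w$ with $\hat w=e^{-t\Psi}$ on $[-1,1]^d$.

Take any $h$-walk. Let $P^h$ and $P$ be the laws of $X^h_t$ and $X_t$, and put $\Delta=\Delta_t(h)$ and $u:=(P^h-P)*w$. By Poisson summation, $\sum_{y\in h\Z^d}h^dp_t(y)w(x-y)$ differs from $(P*w)(x)$ by $O(h^3)$, uniformly in $x$. The sums $\sum_yh^d|w(x-y)|$ are uniformly bounded. Hence
\begin{equation}\label{eq:u}
\|u\|_\infty\le C(\Delta+h^3).
\end{equation}
Along any sequence of walks with $h+\Delta\to0$, the laws $P^h$ converge weakly to $P$, and so are tight. Together with \eqref{eq:u}, this gives $\|u\|_1\to0$. There is therefore a $c_1>0$ such that $h+\Delta\le c_1$ implies $\|u\|_1\le1/2$.

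Write $f(x)=\int e^{i\ip px}F(p)\,dp$, where $F$ vanishes off $[-1,1]^d$. Then $Lf(0)=\int\Psi F$, so $|Lf(0)|\le C\|f\|_1$. This gives $-Lf(0)\le C\|f\|_1(\Delta+h^3)$ when $h+\Delta>c_1$.

Otherwise $v:=\sum_{n\ge1}(-1)^{n-1}u^{*n}/n$ is integrable, and $\|v\|_\infty\le2\|u\|_\infty$. On $[-1,1]^d$ we have $e^{\hat v}=1+\hat u=e^{t(\Psi^h-\Psi)}$. Both exponents are continuous and vanish at $0$, so they agree on this cube. Thus, with $L^h$ the generator of the walk,
\[
t\big(L^hf(0)-Lf(0)\big)=\int\hat vF=\int vf.
\]
Now $L^hf(0)$ is the integral of $f$ against a positive measure on $h\Z^d$, so it is nonnegative. By \eqref{eq:u}, we again have $-Lf(0)\le C\|f\|_1(\Delta+h^3)$. Take the infimum over all walks.
\end{proof}

Our test functions are damped polynomials. For a real polynomial $Q$ of degree $n$, let $\|Q\|$ be the sum of the absolute values of its coefficients. Put $m=2n+2$ and
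\[
W(x):=\prod_{j=1}^d\Big(\frac{\sin(x_j/m)}{x_j/m}\Big)^m.
\]
Then $0\le W\le1$, $W(0)=1$, $\nabla W(0)=0$, and $W\ge1/2$ on the unit ball. The Fourier transform of $f=QW$ is supported in $[-1,1]^d$, and integrating each monomial gives
\begin{equation}\label{eq:norm}
\|f\|_1\le4^dm^{n+d}\|Q\|.
\end{equation}
In particular, $\|f\|_1\le h^{-o(1)}$ whenever $\|Q\|\le C^n$ and $n\log n=o(\log(1/h))$.

\begin{remark}\label{rem:product}
Suppose that independent coordinates are appended to $X$, while $Q$ depends only on the original coordinates and $Q(0)=0$. Then $QW$ vanishes on the subspace of the new coordinates, so $Lf(0)$ is unchanged. The lower bounds below therefore persist in higher dimensions.
\end{remark}

\subsection{Sharpness of the rates}
We say that $X$ \emph{has barrier $\gamma$} if there is a sequence $h\downarrow0$ along which $\Delta^*_t(h)\ge h^{\gamma+o(1)}$ for every $t>0$. Apart from Brownian motion, all processes below have $\Sigma=0$ and jumps in the unit ball.

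\begin{proposition}\label{prop:two}
Every class $\cC(d,\eps,\beta)$ contains a process with barrier $2$.
\end{proposition}

\begin{proof}
By taking independent copies, we may assume that $d=1$. For $\eps=\beta=2$, take standard Brownian motion and $Q=x^2(x^2-h^2)$. Then $Lf(0)=-h^2$, and Proposition~\ref{prop:test} applies.

For $\eps<2$, take $\mu=0$ and $\lambda=\sum_{j\ge1}2^{j\eps}\delta_{2^{-j}}$. This process satisfies (O$_\eps$), and (B$_\beta$) for all $\beta>\eps$. Let $1/h$ be a large odd integer, so that $1/2$ is the midpoint of a lattice cell. With $k=\lceil2\sqrt{\log_2(1/h)}\,\rceil$, put
\[
Q(x):=x^2\Big(\big(x-\tfrac12\big)^2-\tfrac{h^2}4\Big)\prod_{j=2}^k(x-2^{-j})^2.
\]
Then $f=QW$ is nonnegative on $h\Z$, and $Lf(0)=\int f\,d\lambda$. We have $f(1/2)\le-h^216^{-k}/2$. The function $f$ vanishes at the next $k-1$ atoms, and $f(x)\le2^{-k^2}x^2\le h^4x^2$ at all the others. So $-Lf(0)\ge h^{2+o(1)}$, and we conclude by \eqref{eq:norm} and Proposition~\ref{prop:test}.
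\end{proof}

\begin{proposition}[Sharpness, univariate case]\label{prop:low1}
Let $\eps<\beta<2$ and $\gamma:=\gamma_1(\eps,\beta)<2$. There is a process with barrier $\gamma$ that belongs to $\cC(1,\eps,\beta')$ for every $\beta'\in(\beta,2]$.
\end{proposition}

\begin{proof}
Let $\theta=(2-\beta)/(2-\eps)$, $x_1=1/2$ and $x_{j+1}=x_j^{1/\theta}$. Take $\mu=0$ and $\lambda=\sum_jx_j^{-\beta}\delta_{x_j}$. Then (B$_{\beta'}$) holds. Since $x_{k+1}^{2-\beta}=x_k^{2-\eps}$,
\[
x_k^{2-\eps}\le a(r)\le C_0x_k^{2-\eps}\qquad(x_{k+1}\le r<x_k)
\]
for some constant $C_0$. This gives (O$_\eps$). For large $k$, put
\[
h:=2C_0x_k^{1+\beta-\eps},\qquad P(x):=\prod_{j\le k}(x_j-x),\qquad Q(x):=x(x+h)P(x)^2.
\]
Then $f=QW$ is nonnegative on $h\Z$, vanishes at $x_1,\dots,x_k$, and has $f'(0)=hP(0)^2$. For $0<x<x_k$ we have $f(x)-f'(0)x\le P(0)^2x^2$. Therefore
\[
Lf(0)=\int\big(f(x)-f'(0)x\big)\lambda(dx)\le P(0)^2\big(C_0x_k^{2-\eps}-hx_k^{1-\beta}\big)=-C_0P(0)^2x_k^{2-\eps}.
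\]
Also $P(0)=x_k^{1+\theta+\dots+\theta^{k-1}}\ge x_k^{1/(1-\theta)}$. By \eqref{eq:theta}, $-Lf(0)\ge ch^\gamma$. The degree of $Q$ is $O(\log\log(1/h))$, so \eqref{eq:norm} and Proposition~\ref{prop:test} finish the proof.
\end{proof}

In higher dimensions there is a further obstruction. Jumps along a parabola can supply Orey's condition at many consecutive scales, and yet all lie in the zero set of one quadratic polynomial.

\begin{proposition}[Sharpness, multivariate case]\label{prop:lowd}
Let $\eps<\beta<2$ and $\gamma:=\gamma_2(\eps,\beta)<2$. There is a process with barrier $\gamma$ that belongs to $\cC(3,\eps,\beta')$ for every $\beta'\in(\beta,2]$. There is also a process with barrier $\gamma$ in $\cC(2,\eps,2)$.
\end{proposition}

\begin{proof}
Let $d\in\{2,3\}$, and identify $\R^2$ with the plane $x_3=0$. We take $\mu=-e_1$ and build $\lambda$ as a sum of blocks, each with finitely many atoms.

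\emph{The blocks.} A block has parameters $R\le1/2$ and $s\le R/2$, with $s^{2-\beta}\le R^{2-\eps}$. Define $\rho<s$ by $s^2=\rho^{2-\beta+\eps}$. With $u$ ranging over the integer powers of $2$, the block consists of the following atoms.
\begin{enumerate}[(a)]
\item For $\rho<u\le s$, mass $s^2u^{-2-\eps}$ at each of $(u^2/s,\pm u,0)$.
\item Mass $w$ at each of $(s,\pm s,0)$, where $w=s^{-\beta}$ if $d=3$ and $w=R^{2-\eps}s^{-2}$ if $d=2$. In both cases $w\ge s^{-\beta}$.
\item Only if $d=3$: mass $u^{-\eps}$ at $(0,0,u)$ for $\rho<u\le R$, and mass $u^{-\eps}$ at each of $(u,\pm u,s-u)$ for $s<u\le R$.
\end{enumerate}
The $k$th block has parameters $R_k,s_k,\rho_k$, where $R_1=1/2$ and $R_{k+1}=\rho_k$. Each $s_k$ will be chosen small in terms of the earlier blocks.

All atoms of a block satisfy $x_1\ge0$ and $|x|\le2R$. The atoms (a) have second moment at most $Cs^2\rho^{-\eps}=C\rho^{2-\beta}$, and the whole block has second moment at most $CR^{2-\eps}$. Here $C$ depends only on $\eps$. As $R_{k+1}\le R_k/2$, the sum $\lambda$ is a L\'evy measure. The masses in (a) are at most $u^{-\beta}$. So for $d=3$ a block has moment of order $\beta'$ at most $C_{\beta'}R^{\beta'-\beta}$, and (B$_{\beta'}$) holds.

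For (O$_\eps$) it suffices to check that $A(2u)\ge cu^{2-\eps}I$ for the powers of two $u\in(\rho,R]$, because these intervals cover $(0,1/2]$. If $u\le s$, the pair (a) has covariance $\operatorname{diag}(2u^{2-\eps},2s^2u^{-\eps},0)$, and for $d=3$ the atom $(0,0,u)$ supplies the third direction. If $u>s$ and $d=2$, the pair (b) has covariance $2R^{2-\eps}I$. If $u>s$ and $d=3$, the three vectors in (c) have length at most $2u$ and determinant $\pm2u^3$. The required bound follows in each case.

\emph{The polynomial.} Consider the $k$th block, and let $0<h\le s$. Put
\begin{gather*}
Y:=x_1(s-x_3)-x_2^2,\qquad Z:=x_2(s-x_1-x_3),\\
Q_0:=Y^2+\frac{hs}2\,Y+\frac{2h}s\,Z^2+h^2|x|^2.
\end{gather*}
We claim that $Q_0\ge0$ on $h\Z^d$. If $|x|\ge s/4$, this follows from $Y^2+hsY/2\ge-h^2s^2/16$. If $|x|<s/4$, then $Z^2\ge s^2x_2^2/4$, and so
\[
Q_0\ge Y^2+\frac{hs}2\,x_1(s-x_3).
\]
The right side is nonnegative for $x_1\ge0$. It is also nonnegative for $x_1\le-h$, since then $Y^2\ge x_1^2(s-x_3)^2\ge\frac34hs\,|x_1|(s-x_3)$. This proves the claim.

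Let $Q:=Q_0\prod_z|x-z|^2/|z|^2$, where $z$ ranges over the atoms of the earlier blocks, and let $f:=QW$. Thus $f$ is the product of $Q_0$ and a smooth nonnegative function which equals $1$ at the origin and depends only on the earlier blocks. We write $C_k$ for constants that depend only on those blocks, $\eps$ and $\beta$. Then $f(0)=0$, $f\ge0$ on $h\Z^d$, $\nabla f(0)=\frac12hs^2e_1$ and $\|f\|_1\le C_k$.

\emph{The generator.} We have
\[
Lf(0)=-\tfrac12hs^2+\int\big(f(x)-\tfrac12hs^2x_1\big)\lambda(dx).
\]
The earlier blocks make a nonpositive contribution, as $f=0$ and $x_1\ge0$ there. The polynomial $Y$ vanishes at every atom of the $k$th block, and $Z$ vanishes at the atoms (b) and (c). So (b) and (c) together contribute at most $-hs^3w+C_kh^2$. At the atoms (a) we have $0\le Q_0\le3hs|x|^2$, so they contribute at most $C_khs\rho^{2-\beta}$.

The later blocks, however they are chosen, lie in $|x|\le2\rho$ and have total second moment at most $C\rho^{2-\eps}$. On that ball $|f(x)-\frac12hs^2x_1|\le C_ks^2|x|^2$. Since $1+2sw\ge s^{-\bb}$, we conclude that
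\[
Lf(0)\le-\tfrac12hs^{2-\bb}+C_k\big(s^2\rho^{2-\eps}+hs\rho^{2-\beta}+h^2\big).
\]

With this value of $C_k$, choose $h:=4C_k\rho^{2-\eps}s^{\bb}$. As $s\downarrow0$, we have $h=o(s)$, because $2-\eps+\bb>1$. The first two terms above add up to $-C_k\rho^{4-\beta}$, and $\rho^{4-\beta}$ is a constant multiple of $h^\gamma$. The third is $o(hs^{2-\bb})$, because $\rho=o(s)$ and $\beta<2$. The fourth is $o(h^\gamma)$, because $\gamma<2$. We can therefore choose $s_k$ so small that $h\le s$ and
\[
-Lf(0)\ge h^{\gamma+1/k}\|f\|_1.
\]
Once all blocks have been chosen, Proposition~\ref{prop:test} shows that the process has barrier $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uni}(ii) and~\ref{thm:multi}(ii)]
If $\gamma=2$, use Proposition~\ref{prop:two}. Otherwise $\eps<\beta$. Given $\gamma'>\gamma$, continuity provides $\beta_0\in(\eps,\beta)$ with $\gamma_d(\eps,\beta_0)<2\wedge\gamma'$. For $d\le3$, apply Proposition~\ref{prop:low1} or~\ref{prop:lowd} with $\beta_0$ in place of $\beta$. For $d>3$, append to the three-dimensional example independent copies of the process in Proposition~\ref{prop:two}, and use Remark~\ref{rem:product}.
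\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:HW}.

\begin{proposition}
In every dimension there is a process which satisfies \textup{(HW)} and has barrier $1$.
\end{proposition}

\begin{proof}
By taking independent copies, we may assume that $d=1$. For $i\ge1$, let $J_i:=2^{i!}$ and $r_i:=J_{i+1}^{-4}$. Put $\lambda:=\sum_i\lambda_i$, where
\[
\lambda_i:=\sum_{J_i<j\le J_{i+1}}j^2\big(\delta_{r_i}+\delta_{r_i+2^{-j}}\big).
\]
Then $\int x\,d\lambda_i\le2J_{i+1}^3r_i+CJ_i^22^{-J_i}\le C/J_{i+1}$. If $j\ge3$ and $2^j\le|p|<2^{j+1}$, then \eqref{eq:cos} gives $q(p)\ge\frac12j^2(1-\cos(2^{-j}p))\ge cj^2$. So (HW) holds. Take $\mu=\int x\,d\lambda-1$, so that $Lf(0)=-f'(0)+\int f\,d\lambda$ when $f(0)=0$.

For large $k$, let $h:=J_{k+2}^{-1/2}$ and $T:=\log_2(1/h)=(k+2)!/2$. For $i\le k$ we define a monic polynomial $P_i$. If $J_{i+1}\le\sqrt T$, its roots are the atoms of $\lambda_i$, each taken once. Otherwise $P_i:=(x-r_i)^{m_i}$, with $m_i:=\lceil T/J_i\rceil$. In both cases $|P_i|\le1$ on $[0,1]$, and $|P_i|\le h$ at the atoms of $\lambda_i$.

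Put $P:=\prod_{i\le k}P_i$, $Q:=x(x+h)P^2$ and $f:=QW$. Then $f\ge0$ on $h\Z$, and
\[
Lf(0)\le-hP(0)^2+2h^2\sum_{i\le k}\int x\,d\lambda_i+2\sum_{i>k}\int x\,d\lambda_i\le-hP(0)^2+Ch^2.
\]
The factors of the first kind have at most $2\sqrt T$ roots in total, each at least $T^{-2}$. For those of the second kind, $\log_2(1/r_i)\ge2\log_2T$ and
\[
\sum_im_i\log_2(1/r_i)\le4T\sum_{i:\,J_{i+1}>\sqrt T}\frac{(i+1)!}{J_i}+4\sum_{i\le k}(i+1)!=o(T).
\]
Hence $|P(0)|=h^{o(1)}$ and $\deg P=o(T/\log T)$. So $-Lf(0)\ge h^{1+o(1)}$, and we conclude by \eqref{eq:norm} and Proposition~\ref{prop:test}.
\end{proof}

\section{Rounding to the nearest lattice point under Orey's condition}\label{sec:div}
We recall the multivariate scheme of \cite{MVJ} for a symmetric process with $\Sigma=0$ and infinite L\'evy measure. Each jump outside the cube $[-h/2,h/2]^d$ is moved to the nearest lattice point. The jumps inside the cube are replaced by symmetric nearest neighbour jumps, whose variance per unit time in the $j$th coordinate is $\int_{[-h/2,h/2]^d}x_j^2\,\lambda(dx)$. The drift terms vanish by symmetry.

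\begin{proof}[Proof of Proposition~\ref{prop:div}]
Let $r_0=1$ and $\mu=0$. For $k\ge1$, let $\lambda$ have mass $w_k:=r_{k-1}^{2-\eps}r_k^{-2}$ at each of the four points $(\pm r_k,\pm r_k/4)$. The total rate $N_k:=4\sum_{j<k}w_j$ of the earlier levels does not depend on $r_k$. So we may choose inductively
\[
r_k\le(r_{k-1}/2)\wedge e^{-k(1+N_k)}.
\]
The $k$th level has covariance $r_{k-1}^{2-\eps}\operatorname{diag}(4,1/4)$. Hence $\lambda$ is a L\'evy measure. Moreover $A(r)\ge\frac14r_{k-1}^{2-\eps}I$ for $2r_k\le r<2r_{k-1}$, which gives (O$_\eps$).

Take $h=r_k$. The jumps of level $k$ are moved to $(\pm h,0)$, so they no longer affect the second coordinate. All later levels lie in the central cube. With probability $e^{-tN_k}$, no jump of an earlier level occurs by time $t$. Given this event, $X^h_t$ is centred, and its two coordinates have variances at most $Ct$ and $Cth^{2-\eps}$. By Chebyshev's inequality, it then lies with probability at least $1/2$ in a fixed rectangle containing at most $C_th^{-1-\eps/2}$ lattice points. Therefore
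\[
\sup_yh^{-2}\,\PP(X^h_t=y)\ge c_t\,e^{-tN_k}r_k^{-(1-\eps/2)}\longrightarrow\infty\qquad(k\to\infty).
\]
Since $p_t$ is bounded, $\Delta_t(r_k)\to\infty$.
\end{proof}

Theorem~2.7 of \cite{MVJ} gives $\Delta_t(h)\to0$ under Assumption~2.5 of that paper. So this assumption does not follow from the multivariate Orey condition. For the same process, Theorem~\ref{thm:multi} provides walks with $\Delta_t(h)=O(h^{4/(4-\eps)})$.

\end{document}
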